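\documentclass[draftclsnofoot,onecolumn,journal,a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbf H}

\begin{document}
\title{Exact Latency Limits for D2D-Aided Fog Networks Beyond Two Edge Nodes and Two Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fog-Radio Access Network (F-RAN) can manage interference by means of edge caches, fronthaul links and Device-to-Device (D2D) links. Its minimum Normalized Delivery Time (NDT) has been known for all parameter values only for two edge nodes and two users. For larger networks it has been known within a factor of two, apart from special cases. In this paper, the minimum NDT is determined for all cache sizes and all fronthaul and D2D rates whenever there are two edge nodes and any number of users, or two users and any number of edge nodes. For $K$ edge nodes and $K$ users, it is determined whenever each cache holds at least half of the library or one of the two link rates is at least $K-1$. With $M\ge K$ edge nodes, the interference-free NDT is shown to be attainable if and only if each cache holds at least a fraction $1/(M-K+1)$ of the library, whereas uncoded caches need $K/M$. The schemes rest on a reduction by which a static Gaussian channel emulates a finite-field channel that runs through all channel matrices, on a schedule known before the caches are filled.
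\end{abstract}

\section{Introduction}
Content delivery in a Fog-Radio Access Network (F-RAN) is limited by interference, and the network has several ways of paying for its removal. The Edge Nodes (ENs) may store more of the library. A Cloud Processor (CP) may send them precoded signals over fronthaul links. The User Equipments (UEs) may exchange what they have received over out-of-band Device-to-Device (D2D) links. The Normalized Delivery Time (NDT) puts these options on a common scale by adding up the time spent on all links at high signal-to-noise ratio.

Karasik, Simeone and Shamai \cite{KSS18} found the minimum NDT for $M=2$ ENs and $K=2$ UEs. This paper extends their theorem to every network with $\min\{M,K\}=2$, and to a wide range of parameters in networks of any size.

\textbf{Related Work:} Transmitter caching was introduced into the three-user interference channel in \cite{MN15}. With fronthaul links but no D2D links, the $2\times2$ network was solved in \cite{TS16}, and \cite{STS17} gave cut-set bounds and schemes that agree within a factor of two for all $M$ and $K$. The closest work to ours is \cite{KSS20}. It formulated the $M\times K$ network with broadcast D2D links, and proved that compress-and-forward cooperation, combined with the schemes of \cite{STS17}, is optimal within a factor of two, and exactly optimal in special cases. For networks with caches only, the uncoded placement of \cite{XTL17} reaches an NDT of one at fractional cache size $\mu=K/M$, and for $M=K$ it meets the cut-set bound when $\mu\ge(K-1)/K$. It was shown in \cite{GENE17} that the usual uncoded placement cannot meet that bound in general, and it was left open whether the placement or the bound is at fault. Coded placement was combined with alignment for partially connected networks in \cite{RMNG18}. The load of cooperation links in interference channels was studied in \cite{NMC15,KMK18}.

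Our schemes borrow several ideas. Signalling along monomials in the channel gains is real interference alignment \cite{MGMK14,MA10}. Decoding the coefficients of the monomials as equations over a finite field appears in \cite{NW12}, and treating the gains as formal variables appears in \cite{SA14}. Coding across matched channel matrices is ergodic alignment \cite{NGJV12}. We also use the staggered pattern of blind alignment \cite{GWJ11}, overheard equations as in \cite{MT12}, and a grid with one axis per node similar to that of \cite{YB17}.

\textbf{Main Contributions:} First, in Sec.~\ref{sec:schemes}, we show that the static Gaussian channel can emulate a finite-field channel whose matrices do not depend on the true channel. The caches can therefore be matched to channel state information that is known in advance. This yields new schemes for each of the three resources. Second, in Sec.~\ref{sec:ndt}, we determine the minimum NDT for all parameter values when $\min\{M,K\}=2$ (Theorem~\ref{th:main}), and in several regimes for arbitrary $M$ and $K$ (Theorem~\ref{th:general}). The converse is a cut-set argument of the kind used in \cite{KSS18,STS17,KSS20}, and the advance lies in achievability. For $\min\{M,K\}\ge3$ the characterization remains incomplete, and we do not improve the worst-case factor of two.

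\section{System Model}
We use the model of \cite{KSS20}, which for $M=K=2$ is that of \cite{KSS18}. Write $[a]=\{1,\dots,a\}$ and $a^+=\max\{a,0\}$. Logarithms are binary. There are $M\ge2$ ENs, $K\ge2$ UEs, and $N\ge K$ independent files $f_1,\dots,f_N$, each uniform over $L$ bits. UE $k$ requests file $f_{d_k}$ and observes
\begin{equation}
y_k(t)=\sum_{m=1}^M h_{km}x_m(t)+z_k(t),\qquad t\in[T_E].
\end{equation}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and $\mathbb E|x_m(t)|^2\le P$. The matrix $\bH=(h_{km})$ is drawn from a density on $\mathbb C^{K\times M}$. It stays constant during delivery and is then known to all nodes. Each EN has a fronthaul link of capacity $r_F\log P$. Each UE has its own D2D link of capacity $r_D\log P$, which is heard by all other UEs.

\subsection{Caching, Delivery and D2D Transmission}
A policy consists of the following steps.
\begin{enumerate}
\item \emph{Caching.} EN $m$ stores a function $s_{m,n}$ of each file $f_n$, with $H(s_{m,n})\le\mu L$. These functions depend on neither the demands nor $\bH$. Rounding terms of order $o(L)$ are disregarded.
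\item \emph{Fronthaul.} The CP, which knows the library, the demands and $\bH$, sends EN $m$ a message $\mathbf u_m$ with $H(\mathbf u_m)\le T_Fr_F\log P$.
\item \emph{Edge transmission.} EN $m$ computes $\mathbf x_m=(x_m(t))_t$ from its cache, $\mathbf u_m$, the demands and $\bH$.
\item \emph{D2D communication.} UE $k$ broadcasts a sequence $\mathbf v_k$ with $H(\mathbf v_k)\le T_Dr_D\log P$. Each entry may depend on $\mathbf y_k=(y_k(t))_t$, on $\bH$, and on all earlier broadcasts.
\item \emph{Decoding.} UE $k$ estimates $f_{d_k}$ from $\mathbf y_k$, the broadcasts, $d_k$ and $\bH$.
\end{enumerate}
The error probability $P_e$ is the largest one over all demands and UEs.

\subsection{Performance Metric}
A family of policies indexed by $(P,L)$ attains the triple $(\delta_F,\delta_E,\delta_D)$ if two conditions hold for almost every $\bH$. First, $P_e\to0$ as $L\to\infty$ for every sufficiently large $P$. Second,
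\begin{equation}
\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T_X\log P}{L}\le\delta_X,\qquad X\in\{F,E,D\}.
\end{equation}
Limits of such triples are called achievable. The minimum NDT $\delta^*(\mu,r_F,r_D)$ is the infimum of $\delta_F+\delta_E+\delta_D$ over the achievable triples.

We call $(\mu,e,\varphi,\psi)$ an \emph{achievable point} if, at cache size $\mu$, every triple with $\delta_E\ge e$, $r_F\delta_F\ge\varphi$ and $r_D\delta_D\ge\psi$ is achievable. Splitting every file into two parts that are served separately shows that the achievable points form a convex set.

\emph{Remark 1:} In \cite{KSS18,KSS20}, reliability is required at every $P$ and the durations are averaged over $\bH$. We work per realization because, under Rayleigh fading for instance, even the point-to-point time $L/\log(1+|h|^2P)$ has infinite mean. If the $|h_{km}|$ are bounded away from zero and infinity, our results also hold under the averaged definition. The converse carries over by Fatou's lemma. For achievability, when $P$ is too small for the given $\bH$, the ENs multicast their finite-field inputs of Sec.~\ref{sec:schemes} one at a time, and the UEs compute the outputs. This takes time $O(L/\log P)$, and is needed with probability tending to zero as $P\to\infty$.

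\section{Delivery over an Emulated Finite-Field Channel}\label{sec:schemes}
This section develops the schemes from which Sec.~\ref{sec:ndt} assembles the optimal policies. When $M\ge K$, we write
\[
\kappa=M-K+1.
\]

\begin{proposition}\label{prop:points}
The following points $(\mu,e,\varphi,\psi)$ are achievable.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|cccc}
 &\text{Network}&\mu&e&\varphi&\psi\\\hline
\mathrm{P1}&\text{any}&0&\frac{K}{\min\{M,K\}}&\frac KM&0\\
\mathrm{P2}&\text{any}&\frac1M&\frac{M+K-1}{M}&0&0\\
\mathrm{P3}&M\ge K&\frac1\kappa&1&0&0\\
\mathrm{P4}&M\ge K&\frac1\kappa-\frac1{\kappa^K}&1&\frac1{\kappa^K}&0\\
\mathrm{P5}&M\ge K&\frac1M&1&0&\frac{K-1}{M}\\
\mathrm{P6}&M=K,\text{ or }K\le3\text{ and }M\ge K&\frac1{\kappa+1}&1+\frac1{(K-1)(\kappa+1)}&0&0\\
\mathrm{P7}&K\ge M&\frac{K+M(M-2)}{M(K-1)}&\frac KM&0&0\\
\mathrm{P8}&K=2&\frac{M-2}{M(M-1)}&1&\frac2{M(M-1)}&0\\
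\mathrm{P9}&M=2&\frac12&\frac K2&0&\frac1{2(K-1)}
\end{array}
\]
\end{proposition}

Points P1 and P2 are the known soft-transfer and X-channel points \cite{STS17,MGMK14}, and we include their short proofs. For $M=K=2$, P5 and P9 are \cite[Proposition 1]{KSS18}. The compress-and-forward scheme of \cite{KSS20} has $\psi=K/\min\{M,K\}$. At the same $\mu$ and $e$, P5 divides this load by $M/(K-1)$, and P9 divides it by $K(K-1)$.

The rest of this section proves all points except P6, which is proved in Appendix~\ref{app:sink}.

\subsection{The Finite-Field Approach}
Let $p$ be a prime and $\F=\F_p$. A \emph{slot} with matrix $A\in\F^{K\times M}$ is one use of the noiseless channel $y=Ax$. EN $m$ chooses $x_m$, and UE $k$ sees $y_k=a_kx$, where $a_k$ is row $k$ of $A$.

A \emph{design} is a code over a finite list of slots. Each UE has a message made of symbols of $\F$, possibly none. Each EN stores some symbols, each a function of a single message, and receives some fronthaul symbols, which may depend on all messages. It computes its inputs from these. The UEs then broadcast symbols computed from their own outputs. Every UE must recover its message, whatever the values of the messages. Let $\Lambda$, $\Gamma$, $\Phi$ and $\Psi$ be the total numbers of message, stored, fronthaul and D2D symbols, summed over all nodes. Let $\tau$ be the largest number of slots that have the same matrix.

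\begin{lemma}\label{lem:emul}
Suppose that for every large prime $p$ there is a design with
\begin{equation}\label{eq:ratios}
\frac{\Gamma}{M\Lambda}=\mu,\qquad \frac{K\Phi}{M\Lambda}=\varphi,\qquad \frac{\Psi}{\Lambda}=\psi,
\end{equation}
and that $\limsup_{p\to\infty}K\tau p^{KM}/\Lambda\le e$. Then $(\mu,e,\varphi,\psi)$ is achievable.
\end{lemma}

The proof is in Appendix~\ref{app:emul}, and its idea is as follows. EN $m$ transmits the value $X_m(\bH)$ of a polynomial with integer coefficients. UE $k$ receives $\sum_mh_{km}X_m(\bH)$, and at high power it can read off all coefficients of this polynomial. It may then evaluate the polynomial modulo $p$ at \emph{any} matrix $A$, and obtains $\sum_mA_{km}X_m(A)$. By interpolation, the values $X_m(A)$ can be chosen freely. Thus one channel use provides slots for all $p^{KM}$ matrices, regardless of $\bH$.

Most of our designs are built from a random \emph{block} of $n_s$ slots. The block is a function of a uniform element $\omega$ of a finite set $\Omega$, and each of its matrices is uniform on $\F^{K\times M}$. Its code has fixed symbol counts, and works for a fraction $1-o(1)$ of all $\omega$ as $p\to\infty$. Running one block for each such $\omega$ gives a design with $\tau\le n_s|\Omega|/p^{KM}$. Hence Lemma~\ref{lem:emul} applies with the counts of a single block in \eqref{eq:ratios} and with
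\begin{equation}
e=Kn_s/\Lambda.
\end{equation}
Below, all channel entries are independent and uniform unless they are declared equal. A nonzero polynomial of bounded degree in such entries vanishes with probability $O(1/p)$. We may therefore assume that all entries are nonzero, and that every square matrix formed from independent entries is invertible. Counts that are not mentioned are zero.

\subsection{Zero Forcing with Coded Caches}
\emph{Point P1.} Use one slot, with $n=\min\{M,K\}$ active ENs and $n$ active UEs. The CP inverts the corresponding submatrix and sends each active EN its input. Then $n_s=1$ and $\Lambda=\Phi=n$.

\emph{Point P3.} Give each UE $k$ random rows $a_k^1,\dots,a_k^\kappa$, called its \emph{states}. The slots are the points $i\in[\kappa]^K$, and in slot $i$ row $k$ is $a_k^{i_k}$. A \emph{line in direction $k$} is obtained by fixing all coordinates except the $k$th. Lines in different directions are always regarded as distinct, and $\ell_k(i)$ denotes the line in direction $k$ through $i$.

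Along a line $\ell$ in direction $k$, the other $K-1$ rows are constant, and their common null space has dimension $\kappa$. An arbitrary vector $w_\ell$ of this space carries $\kappa$ message symbols for UE $k$. EN $m$ stores only the coordinate $w_{\ell,m}$ of each $w_\ell$, and the input in slot $i$ is
\begin{equation}\label{eq:grid}
x(i)=\sum_{k=1}^K w_{\ell_k(i)}.
\end{equation}
UE $k$ sees $a_k^{i_k}w_{\ell_k(i)}$, free of interference. Its $\kappa$ states and the $K-1$ constant rows form an invertible $M\times M$ matrix, so its outputs along $\ell$ determine $w_\ell$. Here $n_s=\kappa^K$, $\Lambda=K\kappa^K$ and $\Gamma=MK\kappa^{K-1}$.

\emph{Point P4.} In the same block, fix one line $\ell_k^0$ in each direction $k$. For every other line $\ell$ in direction $k$, EN $m$ stores $w_{\ell,m}-w_{\ell_k^0,m}$. It receives the single symbol $\sum_kw_{\ell_k^0,m}$ from the CP, and can then form its coordinate of \eqref{eq:grid}. Now $\Gamma=MK(\kappa^{K-1}-1)$ and $\Phi=M$.

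\subsection{Alignment with Staggered States}
The next three points use the pattern of \cite{GWJ11}. UEs $1,\dots,n$ have $\sigma\ge2$ states each. There is one slot for each point of the grid $[\sigma-1]^n$ and one for each of its $n(\sigma-1)^{n-1}$ lines, so that
\[
n_s=(\sigma-1)^{n-1}(\sigma-1+n).
\]
In slot $i$, row $k$ is in state $i_k$. In slot $\ell_k(i)$, row $k$ is in state $\sigma$ and every row $j\ne k$ is in state $i_j$. Given vectors $x(\ell),\zeta(i)\in\F^M$, the input in slot $\ell$ is $x(\ell)$, and the input in slot $i$ is
\[
x(i)=\zeta(i)+\sum_{k=1}^nx(\ell_k(i)).
\]
For each line $\ell$ in direction $j$, UE $j$ can compute the $\sigma$ symbols
\begin{equation}\label{eq:stag}
y_j(\ell)=a_j^\sigma x(\ell),\qquad
y_j(i)-\sum_{k\ne j}y_j(\ell_k(i))=a_j^{i_j}\bigl(x(\ell)+\zeta(i)\bigr),\quad i\in\ell.
\end{equation}
Each such line will carry a message $w_\ell\in\F^M$ for UE $j$, of which EN $m$ stores the $m$th symbol.

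\emph{Point P2.} Take $n=K$, $\sigma=M$, $\zeta=0$ and $x(\ell)=w_\ell$. Then \eqref{eq:stag} determines $w_\ell$, and $\Lambda=\Gamma=MK(M-1)^{K-1}$.

\emph{Point P5.} For $M>K$, do the same with $\sigma=\kappa$. In addition, for each line $\ell$ in direction $j$, the $K-1$ UEs other than $j$ broadcast their outputs in slot $\ell$. UE $j$ then has $\kappa+K-1=M$ equations in $w_\ell$ with independent random rows. Here $n_s=M(\kappa-1)^{K-1}$, $\Lambda=\Gamma=Kn_s$ and $\Psi=(K-1)\Lambda/M$.

For $M=K$, use a single slot whose input is a message of $K$ symbols for UE 1, and let the other UEs broadcast their outputs. Then $n_s=1$, $\Lambda=\Gamma=K$ and $\Psi=K-1$.

\emph{Point P7.} For $K=M$ this is P3. For $K>M$, take $n=K-M$ and $\sigma=M$. The rows of the remaining $M$ UEs are constant over the block and form a matrix $A_0$. For each point $i$, each of these UEs has one message symbol. Collect these symbols in $w_i\in\F^M$, store $w_i$ at every EN, and set $\zeta(i)=A_0^{-1}w_i$. Each of these UEs recovers its symbol by subtracting its outputs in the slots $\ell_1(i),\dots,\ell_n(i)$ from its output in slot $i$.

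For a line $\ell$ in direction $j\le n$, set $x(\ell)=w_\ell+u_\ell$, where $u_\ell$ is the unique solution of the $M$ equations
\[
a_j^Mu_\ell=0,\qquad a_j^{i_j}u_\ell=-a_j^{i_j}\zeta(i),\quad i\in\ell.
\]
Every EN can compute $u_\ell$. The symbols \eqref{eq:stag} become $a_j^1w_\ell,\dots,a_j^Mw_\ell$, which determine $w_\ell$. With $G=(M-1)^{n-1}$, the counts are $n_s=G(K-1)$, $\Lambda=MG(K-1)$ and $\Gamma=MG\,(n+M(M-1))$.

\subsection{Two UEs or Two ENs}
\emph{Point P8.} Let $K=2$. Use $M-1$ slots, with entries $a^i_{km}$ in slot $i$, and let the first two columns be the same in all slots. The messages of UEs 1 and 2 are vectors $c,c'\in\F^M$ whose coordinates sum to zero. In slot $i$, EN $m$ sends
\[
x_m(i)=c_m/a^i_{2m}+c'_m/a^i_{1m}.
\]
For $m\le2$ this symbol does not depend on $i$, and the CP supplies it. For $m\ge3$, the EN stores $c_m$ and $c'_m$.

UE 1 sees $\sum_mg_m^ic_m$, where $g_m^i=a^i_{1m}/a^i_{2m}$. Together with $\sum_mc_m=0$, this is an $M\times M$ system. Its determinant is a nonzero polynomial in the independent ratios $g_1$, $g_2$ and $g_m^i$, $m\ge3$. Indeed, it equals $\pm1$ when $g_1=0$, $g_2=1$, and $g_m^i$ is one for $m=i+2$ and zero otherwise. So UE 1 decodes with probability $1-O(1/p)$, and by symmetry so does UE 2. Here $n_s=M-1$, $\Lambda=2(M-1)$, $\Gamma=2(M-2)$ and $\Phi=2$.

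\emph{Point P9.} Let $M=2$. Use $K-1$ slots in which row $K$ is constant. UE $K$ has no message, and broadcasts the single symbol $v=\sum_iy_K(i)$. Put $g_k^i=a^i_{k2}/a^i_{k1}$ and $g_K=a_{K2}/a_{K1}$. Each UE $k<K$ computes
\begin{align*}
\sum_i\frac{y_k(i)}{a^i_{k2}}-\frac{v}{a_{K2}}&=\sum_i\Bigl(\frac1{g_k^i}-\frac1{g_K}\Bigr)x_1(i),\\
\sum_i\frac{y_k(i)}{a^i_{k1}}-\frac{v}{a_{K1}}&=\sum_i\bigl(g_k^i-g_K\bigr)x_2(i).
\end{align*}
Each right-hand side involves only one EN, and both $(K-1)\times(K-1)$ coefficient matrices are invertible with probability $1-O(1/p)$. Each EN stores one message symbol for every UE $k<K$, and chooses its $K-1$ inputs so that the corresponding right-hand sides equal these symbols. Here $n_s=K-1$, $\Lambda=\Gamma=2(K-1)$ and $\Psi=1$.

\section{Minimum NDT}\label{sec:ndt}
We now combine Proposition~\ref{prop:points} with a lower bound. Define
\[
\varphi_0=K\Bigl(\frac1M-\mu\Bigr)^+ .
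\]
When $r_F=0$, the ratio $\varphi_0/r_F$ is read as $0$ if $\varphi_0=0$ and as $\infty$ otherwise.

\begin{theorem}\label{th:main}
Let $\min\{M,K\}=2$, $N\ge K$, $\mu\in[0,1]$ and $r_F,r_D\ge0$. A nonnegative triple $(\delta_F,\delta_E,\delta_D)$ is achievable if and only if
\begin{equation}\label{eq:region}
\begin{gathered}
\delta_E\ge K/2,\qquad r_F\delta_F\ge\varphi_0,\\
\delta_E+(M-1)r_F\delta_F+(K-1)r_D\delta_D\ge K-(M-1)(K-1)\mu .
\end{gathered}
\end{equation}
Consequently, with $g=\bigl(K/2-(M-1)\varphi_0-(M-1)(K-1)\mu\bigr)^+$,
\begin{equation}\label{eq:main}
\delta^*(\mu,r_F,r_D)=\frac K2+\frac{\varphi_0}{r_F}+\frac{g}{\max\{1,\,(M-1)r_F,\,(K-1)r_D\}} .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:general}
Let $M,K\ge2$, $N\ge K$, $\mu\in[0,1]$ and $r_F,r_D\ge0$.

(i) If $M\ge K$ and $\rho=\max\{K-1,\kappa r_F,r_D\}$, then
\begin{equation}\label{eq:gen}
\delta^*(\mu,r_F,r_D)\ge1+\frac{(1-\kappa\mu)^+}{\rho},
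\end{equation}
with equality in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\ge1/\kappa$;
\item[(b)] $\rho=r_D$ and $\mu\ge1/M$;
\item[(c)] $\rho=\kappa r_F$ and $\mu\ge1/\kappa-1/\kappa^K$;
\item[(d)] $\rho=K-1$, $\mu\ge1/(\kappa+1)$, and either $M=K$ or $K\le3$.
\end{itemize}
In particular, $\delta^*=1$ if and only if $\mu\ge1/(M-K+1)$.

(ii) If $M=K$, and either $\mu\ge1/2$ or $\max\{r_F,r_D\}\ge K-1$, then
\begin{equation}\label{eq:square}
\delta^*(\mu,r_F,r_D)=1+\frac{\varphi_0}{r_F}+\frac{1-\mu-\varphi_0}{\max\{K-1,r_F,r_D\}} .
\end{equation}

(iii) If $K\ge M$ and $\mu\ge\frac{K+M(M-2)}{M(K-1)}$, then $\delta^*(\mu,r_F,r_D)=K/M$.
\end{theorem}

We discuss the results before proving them. For $M=K=2$, formula \eqref{eq:main} is \cite[Theorem 1]{KSS18}. Its first two terms are the downlink time under full cooperation and the time needed to fetch what the caches lack. The last term is the price of the remaining interference, which is paid in the cheapest of three resources. As a function of $\mu$, the quantity $g$ vanishes outside the interval between
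\[
\mu_1=\frac{M-2}{M(M-1)}\qquad\text{and}\qquad\mu_2=\frac{K}{2(M-1)(K-1)} .
\]
It rises linearly to the value $1/M$ at $\mu=1/M$, and then falls linearly. Hence, when the NDT is finite, D2D links reduce it exactly when $\mu_1<\mu<\mu_2$ and $(K-1)r_D>\max\{1,(M-1)r_F\}$. With two ENs, the smallest useful D2D rate thus decays as $1/(K-1)$.

The results are new even without fronthaul and D2D links. For $M=K$, the NDT is $1+(1-\mu)/(K-1)$ for all $\mu\ge1/2$, and not only for $\mu\ge(K-1)/K$. In the $3\times3$ network at $\mu=1/2$ it equals $5/4$, while \cite{MN15,XTL17} achieve $17/12$. For $M=2K$, the ideal NDT is reached at $\mu=1/(K+1)$ instead of $\mu=1/2$.

\emph{Converse:} Appendix~\ref{app:conv} proves the following cut-set bounds.

\begin{proposition}\label{prop:conv}
Every achievable triple satisfies $\delta_E\ge K/\min\{M,K\}$, $r_F\delta_F\ge\varphi_0$, and, for $1\le j<\min\{M,K\}$,
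\begin{equation}\label{eq:cut}
j\delta_E+(M-j)r_F\delta_F+(K-j)r_D\delta_D\ge K-(M-j)(K-j)\mu .
\end{equation}
\end{proposition}

Taking $j=1$ gives \eqref{eq:region}. Equivalently, the three nonnegative numbers
\begin{equation}\label{eq:slack}
\delta_E-K/2,\qquad (M-1)(r_F\delta_F-\varphi_0),\qquad (K-1)r_D\delta_D
\end{equation}
have sum at least $g$. The minimum of $\delta_F+\delta_E+\delta_D$ under this constraint is \eqref{eq:main}.

For $M\ge K$, taking $j=K-1$ gives
\[
(K-1)(\delta_E-1)+\kappa r_F\delta_F+r_D\delta_D\ge1-\kappa\mu .
\]
The three terms on the left are nonnegative, and \eqref{eq:gen} follows. When $M=K$, subtracting $\varphi_0$ from both sides and using $r_F\delta_F\ge\varphi_0$ gives the lower bound \eqref{eq:square}. The lower bound in (iii) is $\delta_E\ge K/M$.

\emph{Achievability of Theorem~\ref{th:main}:} By \eqref{eq:slack}, for every solution of \eqref{eq:region} the vector $(\delta_E,r_F\delta_F,r_D\delta_D)$ dominates a convex combination of
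\[
V_E=\Bigl(\frac K2+g,\varphi_0,0\Bigr),\quad
V_F=\Bigl(\frac K2,\varphi_0+\frac g{M-1},0\Bigr),\quad
V_D=\Bigl(\frac K2,\varphi_0,\frac g{K-1}\Bigr).
\]
These vectors are affine in $\mu$ between consecutive values in $0\le\mu_1\le1/M\le\mu_2$, and are constant for $\mu\ge\mu_2$. By convexity, it suffices to achieve them at these four values.
\begin{itemize}
\item At $\mu=0$, all three equal P1. This includes $\mu_1$ when $M=2$.
\item At $\mu=\mu_1$ with $K=2$, all three equal P8.
\item At $\mu=\mu_2$, all three equal P3 if $K=2$, and P7 if $M=2$.
\item At $\mu=1/M$ we have $g=1/M$. Then $V_E$ is P2, and $V_D$ is P5 if $K=2$ and P9 if $M=2$. The vector $V_F$ is affine on all of $[\mu_1,\mu_2]$, because its second entry there equals $K/(2(M-1))-(K-1)\mu$. It is therefore a convex combination of its values at $\mu_1$ and $\mu_2$.
\end{itemize}

\emph{Achievability of Theorem~\ref{th:general}:} Point P3 gives case (a). In cases (b), (c) and (d), the points P5, P4 and P6, respectively, meet \eqref{eq:gen} at the smallest cache size allowed. Convex combinations with P3 meet it up to $\mu=1/\kappa$.

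For (ii) we have $\kappa=1$. If $\rho=r_F$, then \eqref{eq:square} equals $1+(1-\mu)/r_F$, and (c) applies to every $\mu$. If $\rho=r_D$, then (b) covers $\mu\ge1/K$. On $[0,1/K]$, formula \eqref{eq:square} is either infinite for $\mu<1/K$, or affine and attained at the two ends by P1 and P5. Otherwise $\max\{r_F,r_D\}<K-1$, so that $\mu\ge1/2$ and (d) applies. Part (iii) is P7.

\emph{Remark 2:} For $M>K$, coded placement is necessary in case (a). The proof of \eqref{eq:cut} with $j=K-1$ shows that, as the NDT approaches one, any $\kappa$ caches must jointly hold all but a vanishing fraction of each file. If the caches hold uncoded bits, almost every bit must then be stored at $K$ or more ENs, which requires $\mu\ge K/M$.

\emph{Remark 3:} Theorem~\ref{th:main} also settles the pipelined model of \cite{KSS20}, in which the three phases overlap. The proof of Proposition~\ref{prop:conv} applies there with $T_F=T_E=T_D$. Conversely, staggering a serial policy over many subfiles approaches the NDT $\max\{\delta_F,\delta_E,\delta_D\}$. For $\min\{M,K\}=2$, the minimum pipelined NDT is therefore
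\[
\max\Bigl\{\frac K2,\ \frac{\varphi_0}{r_F},\ \frac{K-(M-1)(K-1)\mu}{1+(M-1)r_F+(K-1)r_D}\Bigr\}.
\]

\section{Conclusions}
The cut-set bounds describe the exact latency of every D2D-aided F-RAN with two ENs or two UEs, and of larger networks in the regimes of Theorem~\ref{th:general}. The main tool lets the caches be designed for channel matrices that are fixed in advance. Like other forms of real alignment, it requires exact channel knowledge and very high power. The general case $\min\{M,K\}\ge3$ remains open, and its smallest instance with caches only is $M=K=3$ with $1/3<\mu<1/2$. Coding across files and imperfect channel knowledge are also left for future work.

\appendices
\section{Proof of Lemma~\ref{lem:emul}}\label{app:emul}
We use the following consequence of \cite[Theorem 1.1]{Kle02}. Let $F_1,\dots,F_n$ be holomorphic on an open set $U\subset\mathbb C^d$, with $1,F_1,\dots,F_n$ linearly independent over $\mathbb R$. Then, for almost every $z\in U$ and every $v>(n-1)/2$, the inequality
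\[
\Bigl|q_0+\sum_{i=1}^nq_iF_i(z)\Bigr|\le\Bigl(\max_{1\le i\le n}|q_i|\Bigr)^{-v}
\]
has only finitely many integer solutions with $(q_1,\dots,q_n)\ne0$.

Fix $p$. For an exponent array $\beta$, write $\bH^\beta=\prod_{k,m}h_{km}^{\beta_{km}}$. There are $J=(p+1)^{KM}$ monomials with $\beta\in\{0,\dots,p\}^{K\times M}$. Apply the cited result to the $J-1$ nonconstant ones, with $v=(J-1)/2$. Almost no $\bH$ is a zero of a nonzero integer polynomial. Hence, for almost every $\bH$, there is $c(\bH)>0$ such that
\begin{equation}\label{eq:dioph}
\Bigl|\sum_\beta q_\beta\bH^\beta\Bigr|\ge c(\bH)\,Q^{-(J-1)/2}
\end{equation}
for every $Q\ge1$ and every nonzero integer vector $(q_\beta)$ with $|q_\beta|\le Q$. Fix such an $\bH$.

\emph{Step 1: One channel use.} Put
\[
b=Mp,\qquad n_d=\Bigl\lfloor\frac{\log P}{(J+2)\log b}\Bigr\rfloor,\qquad Q=b^{n_d}.
\]
For each layer $i\in\{0,\dots,n_d-1\}$, let EN $m$ hold an arbitrary function $\xi_{m,i}:\F^{K\times M}\to\F$. This function is represented by a unique polynomial $X_{m,i}$ over $\F$ of degree at most $p-1$ in each variable. Let $c_{m,\alpha,i}\in\{0,\dots,p-1\}$ be its coefficients, where $\alpha\in\{0,\dots,p-1\}^{K\times M}$. The EN transmits
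\[
x_m=\gamma\sum_\alpha c_{m,\alpha}\bH^\alpha,\qquad
c_{m,\alpha}=\sum_{i}b^ic_{m,\alpha,i},\qquad
\gamma=\frac{\sqrt P}{Q\sum_\alpha|\bH^\alpha|}.
\]
Since $0\le c_{m,\alpha}<Q$, we have $|x_m|^2\le P$. Let $E_{km}$ be the exponent array of $h_{km}$, and set to zero all coefficients whose index is out of range. UE $k$ receives
\[
y_k=\gamma\sum_\beta n_{k,\beta}\bH^\beta+z_k,\qquad
n_{k,\beta}=\sum_ib^i\sum_mc_{m,\beta-E_{km},i}.
\]
Each inner sum is at most $M(p-1)<b$. Thus $0\le n_{k,\beta}<Q$, and the inner sums are the base-$b$ digits of $n_{k,\beta}$.

By \eqref{eq:dioph} and $P\ge Q^{J+2}$, distinct vectors $(n_{k,\beta})_\beta$ with entries in $\{0,\dots,Q-1\}$ give noiseless signals at distance at least
\[
\Delta=\gamma\,c(\bH)\,Q^{-(J-1)/2}\ge c'(\bH)\sqrt Q ,
\]
where $c'(\bH)>0$. This tends to infinity with $P$. Whenever $|z_k|<\Delta/2$, UE $k$ recovers every $n_{k,\beta}$. The $i$th digits, reduced modulo $p$, are the coefficients of the formal polynomial $\sum_mA_{km}X_{m,i}(A)$ in the variables $A_{km}$. By evaluating it, the UE obtains
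\begin{equation}\label{eq:virt}
\sum_mA_{km}\,\xi_{m,i}(A)\qquad\text{for every layer $i$ and every }A\in\F^{K\times M}.
\end{equation}

\emph{Step 2: Removing the noise.} Fix a small $\eta>0$ and let $p$ be large. By the Gilbert--Varshamov bound, there are linear codes over $\F$ of length $T_E$, minimum distance at least $3\eta T_E$, and rate at least $R-o(1)$, where $R=1-3\eta-1/\log p$. For each pair $(i,A)$, every EN encodes a stream of inputs with this same code, and uses the $t$th code symbol as $\xi_{m,i}(A)$ at time $t$. By linearity, the sequence \eqref{eq:virt} is the codeword of the corresponding stream of slot outputs.

For $P$ large enough, $\Pr(|z_k|\ge\Delta/2)=\exp(-\Delta^2/4)\le\eta$. With probability tending to one as $T_E\to\infty$, fewer than $3\eta T_E/2$ times are then in error at each UE, and all streams are decoded. So $T_E$ channel uses provide $n_d(R-o(1))T_E$ error-free slots for every matrix. This list of matrices does not depend on $\bH$.

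\emph{Step 3: Symmetrization.} Run $KM$ copies of the design, indexed by $(a,a')\in\mathbb Z_K\times\mathbb Z_M$. In copy $(a,a')$, UE $k$ plays role $k+a$ and EN $m$ plays role $m+a'$, and the rows and columns of the matrices are permuted accordingly. Each matrix is used at most $KM\tau$ times.

Split every file into parts $(j,a')$, where part $(j,a')$ has the size of the message of role $j$. From this part, EN $m$ caches what role $m+a'$ stores about that message. In copy $(a,a')$, UE $k$ is sent part $(k+a,a')$ of the file it requests. The placement depends on neither the demands nor $\bH$. The design works for all message values, so repeated demands are covered as well.

A file now has $M\Lambda$ symbols. Each EN caches $\Gamma$ symbols per file and receives $K\Phi$ fronthaul symbols, and each UE broadcasts $M\Psi$ symbols. These are the fractions $\mu$, $\varphi$ and $\psi$ of a file. Repeating the construction as $L\to\infty$, and then letting $P\to\infty$, we obtain
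\[
\delta_E\le\frac{K\tau p^{KM}}{\Lambda}\cdot\frac{J+2}{p^{KM}}\cdot\frac{\log(Mp)}{\log p}\cdot\frac1R .
\]
The last three factors tend to one as $p\to\infty$ and $\eta\to0$, which proves the lemma.

\section{Achievability of Point P6}\label{app:sink}
Put $q=\kappa+1$. For $K=2$, P6 coincides with P2. It remains to treat $M=K$, where $q=2$, and $K=3$, where $q=M-1$. We first construct groups of $q$ slots in which all interference is aligned in one symbol at one UE. We then superpose these groups.

\emph{Step 1: The groups.} Fix a UE $j$. Let $\omega=(\beta,\theta)$ range over the $p^{KM}$ pairs with $\beta\in\F^M$ and $\theta=(\theta_{km})_{k\ne j,\,m\in[M]}$. Write $\omega+i$ for the result of adding $i$ to every entry of $\theta$. When all entries of $\omega$ are nonzero, let $Z_j(\omega)$ be the $K\times M$ matrix with row $j$ equal to $\beta$ and with entries $\beta_m/\theta_{km}$ in the rows $k\ne j$.

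If $M=K$, define $A_j(\omega)=(Z_j(\omega)^T)^{-1}$ whenever the inverse exists. Otherwise $K=3$, and we define $A_j(\omega)=Z_j(\omega)$. In both cases $A_j$ is injective on its domain, and this domain contains a fraction $1-O(1/p)$ of all $\omega$. The \emph{group} $(j,\omega)$ has $q$ slots, with matrices $A_j(\omega+1),\dots,A_j(\omega+q)$.

We claim that, for a fraction $1-O(1/p)$ of all $\omega$, called \emph{good}, these matrices are defined and the group carries a code with three properties.
\begin{enumerate}
\item Each UE $k\ne j$ has a message of $q$ symbols, and each EN stores one symbol per message.
\item Each UE $k\ne j$ recovers its message from its $q$ outputs.
\item UE $j$ receives the same symbol $V_j(\omega)$ in all $q$ slots.
\end{enumerate}

Let $M=K$. The inverse $B$ of the matrix of slot $i$ has entries $B_{mj}=\beta_m$ and $B_{mk}=\beta_m/(\theta_{km}+i)$. The message of UE $k$ is $(w_k,w_k')$. EN $m$ stores $w_k+\theta_{km}w_k'$ and sends
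\[
x_m=\sum_{k\ne j}B_{mk}(w_k+\theta_{km}w_k')=\sum_{k\ne j}B_{mk}(w_k-iw_k')+B_{mj}\sum_{k\ne j}w_k'.
\]
Since $x=By$, UE $k$ receives $w_k-iw_k'$ for $i=1,2$, and UE $j$ receives $\sum_kw_k'$ twice. This proves the claim for $M=K$.

Let $K=3$, and let $k,k'$ be the two UEs other than $j$. The message of UE $k$ is a vector $c\in\F^M$ with $\sum_mc_m=0$. EN $m$ stores $c_m$, and this message contributes $c_m(\theta_{k'm}+i)/\beta_m$ to its input in slot $i$. The message of UE $k'$ is treated symmetrically. The contribution of $c$ is $\sum_mc_m=0$ at UE $k'$. At UE $j$ it is $\sum_mc_m\theta_{k'm}$, which does not depend on $i$. At UE $k$ it is
\[
\sum_mc_m\frac{\theta_{k'm}+i}{\theta_{km}+i}=\sum_m\frac{D_mc_m}{\theta_{km}+i},\qquad D_m=\theta_{k'm}-\theta_{km}.
\]
With probability $1-O(1/p)$, the $D_m$ are nonzero and $\theta_{k1},\dots,\theta_{kM}$ are distinct. The $M-1$ outputs and the relation $\sum_mc_m=0$ then form a square system in the unknowns $D_mc_m$. Its first $M-1$ rows form a Cauchy matrix, which has rank $M-1$. Given $(\theta_{km})_m$ and the event that all $D_m$ are nonzero, the last row $(1/D_m)_m$ is uniform on $(\F\setminus\{0\})^M$. It lies in the span of the other rows with probability at most $1/(p-1)$. This proves the claim for $K=3$.

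\emph{Step 2: Superposition.} For each matrix $A$ and each $(j,i)\in[K]\times[q]$, at most one $\omega$ satisfies $A_j(\omega+i)=A$. If this $\omega$ exists and is good, let $\xi_{j,i}(A)\in\F^M$ be the input of group $(j,\omega)$ in its $i$th slot. Otherwise let $\xi_{j,i}(A)=0$. Also set $V_j(\omega)=0$ when $\omega$ is not good.

Put $\tau=(K-1)q+1$. Choose $Kq$ vectors $g_{j,i}\in\F^\tau$ of which any $\tau$ are linearly independent, such as the columns of a Vandermonde matrix. For each $A$, use $\tau$ slots with matrix $A$, in which EN $m$ sends the entries of $\sum_{j,i}g_{j,i}\,\xi_{j,i}(A)_m$. UE $k$ observes
\begin{equation}\label{eq:super}
\sum_{j,i}g_{j,i}\,o_{j,i}(A),\qquad o_{j,i}(A)=a_k\,\xi_{j,i}(A).
\end{equation}

Let $\lambda\ne0$ be a row vector that annihilates the $\tau-1$ vectors $g_{j,i}$ with $j\ne k$. Then $\lambda_i=\lambda g_{k,i}$ is nonzero for every $i$. For $A=A_k(\omega)$, the third property gives $o_{k,i}(A)=V_k(\omega-i)$. Multiplying \eqref{eq:super} by $\lambda$, UE $k$ therefore learns
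\[
S(\omega)=\sum_{i=1}^q\lambda_iV_k(\omega-i)
\]
for every $\omega$ in the domain of $A_k$. If $\omega$ lies outside this domain, then none of $\omega-1,\dots,\omega-q$ is good, so $S(\omega)=0$ is known too.

Every orbit $\{\omega+a:a\in\F\}$ contains a point $\omega_0$ outside the domain, because a suitable shift makes an entry of $\theta$ vanish. Thus $V_k(\omega_0-1)=\dots=V_k(\omega_0-q)=0$. Since $\lambda_1\ne0$, the values $S(\omega_0+1),S(\omega_0+2),\dots$ reveal $V_k(\omega_0),V_k(\omega_0+1),\dots$ one after another, much like the successive cancellation of \cite{KSS18}.

UE $k$ now knows every $o_{k,i}(A)$, since these vanish when $A$ is not in the image of $A_k$. It subtracts them from \eqref{eq:super} and solves for all $o_{j,i}(A)$ with $j\ne k$. These are its outputs in the groups $(j,\omega)$, so it recovers all its messages.

There are $(1-o(1))Kp^{KM}$ good groups. Each carries $(K-1)q$ message symbols and requires $M(K-1)$ stored symbols. Lemma~\ref{lem:emul} gives $\mu=1/q$ and $e=\tau/((K-1)q)$, which is P6.

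\section{Lower Bound on the Minimum NDT}\label{app:conv}
We prove Proposition~\ref{prop:conv} by the method of \cite{STS17,KSS18}. Fix an $\bH$ for which the policies are reliable and all square submatrices are invertible. Let UE $k$ request $f_k$. Put $W=(f_1,\dots,f_K)$, $U=(f_{K+1},\dots,f_N)$ and $Y=(\mathbf y_1,\dots,\mathbf y_K)$. Constants in $O(\cdot)$ depend only on $\bH$, and $o(L)$ refers to $L\to\infty$ at fixed large $P$.

All D2D messages are functions of $Y$, so Fano's inequality gives $H(W|Y)=o(L)$. Therefore
\[
KL\le I(W;Y|U)+o(L).
\]
The Gaussian multi-antenna bound gives $I(W;Y|U)\le T_E(\min\{M,K\}\log P+O(1))$. Moreover, given $U$, the inputs are functions of the $\mathbf u_m$ and of the $s_{m,n}$ with $n\le K$. Hence also $I(W;Y|U)\le MT_Fr_F\log P+MK\mu L$. Dividing by $L$ and taking limits gives the first two bounds.

For \eqref{eq:cut}, let $\mathcal S=[j]$, $\mathcal R=[K]\setminus[j]$ and $\mathcal A=[M]\setminus[j]$. Define
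\[
Z=(\mathbf y_{\mathcal S},\mathbf v_{\mathcal R}),\qquad
C=\bigl(\mathbf u_{\mathcal A},\,(s_{m,n})_{m\in\mathcal A,\,n\in\mathcal R}\bigr).
\]
Then
\begin{equation}\label{eq:split}
KL=I(W;Z,C|U)+H(W|Z,C,U).
\end{equation}
The first term satisfies
\begin{align}
I(W;Z,C|U)&\le I(W;\mathbf y_{\mathcal S}|U)+H(\mathbf v_{\mathcal R})+H(C)\nonumber\\
&\le jT_E(\log P+O(1))+(K-j)T_Dr_D\log P\nonumber\\
&\quad+(M-j)T_Fr_F\log P+(M-j)(K-j)\mu L.\label{eq:first}
\end{align}

Consider the second term. By induction on time, $Z$ determines the broadcasts of the UEs in $\mathcal S$, even when the exchange is interactive. It thus determines their estimates, and $H(f_{\mathcal S}|Z)=o(L)$. Next, $(f_{\mathcal S},C,U)$ determines the caches and fronthaul messages of the ENs in $\mathcal A$, and hence $\mathbf x_{\mathcal A}$. It follows that
\begin{align*}
H(W|Z,C,U)&\le H(W|\mathbf y_{\mathcal S},\mathbf x_{\mathcal A},U)+o(L)\\
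&\le I(W;\mathbf y_{\mathcal R}|\mathbf y_{\mathcal S},\mathbf x_{\mathcal A},U)+o(L),
\end{align*}
where the last step uses $H(W|Y)=o(L)$.

Solving the equations of the UEs in $\mathcal S$ for $\mathbf x_{\mathcal S}$ shows that $\mathbf y_{\mathcal R}$ is a linear function of $(\mathbf y_{\mathcal S},\mathbf x_{\mathcal A})$ plus the noise
\[
\tilde{\mathbf z}=\mathbf z_{\mathcal R}-\bH_{\mathcal R,\mathcal S}\bH_{\mathcal S,\mathcal S}^{-1}\mathbf z_{\mathcal S}.
\]
Given also $W$, all inputs are known and only $\mathbf z_{\mathcal R}$ remains uncertain. The last mutual information is therefore at most $h(\tilde{\mathbf z})-h(\mathbf z_{\mathcal R})=O(T_E)$.

Substitute this bound and \eqref{eq:first} into \eqref{eq:split}, and divide by $L$. Letting $L\to\infty$ and then $P\to\infty$ gives \eqref{eq:cut}. The argument applies to any $M-j$ ENs and any $K$ distinct files, and the last term of \eqref{eq:first} may be replaced by the joint entropy of the cached contents in $C$. This is the form used in Remark 2.

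\end{document}
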